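\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\lr}{\lrcorner}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\vol}{\boldsymbol{\epsilon}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\newtheorem{thr}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Constraint algebra of nonlinear teleparallel gravity:\\
closure singles out General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the constraint algebra of a cotetrad theory whose Lagrangian is an arbitrary smooth function of the torsion, in spacetime dimension $n$. For $n\geq4$ we find all such theories which share the weak-field kinetic term and the number of primary constraints with the Teleparallel Equivalent of General Relativity. Among them only that theory, with a cosmological constant, has a closed algebra. For $n=3$ the statement is false.
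\end{abstract}

%***************************************************
\section{Introduction}
%***************************************************

Oko{\l}\'ow \cite{oko-1,oko-2} formulated the Teleparallel Equivalent of General Relativity (TEGR) as a Hamiltonian theory of cotetrad fields. He proved that its six primary constraints, its scalar constraint and its vector constraint form a closed algebra (see also \cite{bl,maluf}). Closure guarantees that no further constraints appear and that all of them are of the first class. His theorem concerns one Lagrangian in four dimensions. Our goal is to turn it into a necessary and sufficient condition on the Lagrangian.

Later work has treated particular families. Closure for TEGR in any dimension was shown in \cite{fg}. Lagrangians quadratic in the torsion were analyzed in \cite{bhp,mitric,tb}, and $f(T)$ theories in \cite{lmm,bn,hu}. Among the Lorentz invariant, parity preserving quadratic theories, TEGR is singled out by consistency of the cubic interactions \cite{bd}. In $f(T)$ theories the local Lorentz symmetry of the linearized equations is lost at higher order \cite{bgkv}. These results leave open whether some other function of the torsion modifies TEGR in strong fields while keeping its constraint structure, possibly with deformed primary constraints. An analogous question for theories of a Lorentz connection was studied in \cite{km}.

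We answer the question for all smooth functions of the torsion, without assuming Lorentz invariance.
\begin{enumerate}
\item We calculate the constraint algebra of every such theory wherever its Legendre map has locally constant rank (Theorem \ref{T1}).
\item Let $n\geq4$ and let the kinetic term agree with that of TEGR at a single value of the torsion. We prove that the theory keeps all $n(n-1)/2$ primary constraints if and only if it differs from TEGR by an exterior polynomial in the cotetrad and its differential. Its algebra is then closed if and only if the polynomial is a cosmological term plus an exact form (Theorem \ref{T2}). A counterexample shows that $n\geq4$ is necessary.
\item With no assumption on the rank, we prove that every analytic modification of TEGR by terms of third and higher order in the torsion makes flat spacetime linearization unstable, even locally (Theorem \ref{T3}).
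\end{enumerate}
The closure theorem of \cite{oko-2} is the case $n=4$ of the ``if'' part of the second result. Theorem \ref{T1} rests on known ideas: the relation between covariance and the bracket of scalar constraints \cite{teit,kuchar}, and the cancellation of derivatives in the bracket of primary constraints by tilting the hypersurface \cite{hu}. The classification, the ``only if'' part of the closure criterion and Theorem \ref{T3} are, as far as we know, new.

Section 2 describes the theories and their constraints. The algebra is derived in Section 3 and its closure is decided in Section 4. Section 5 lists the results.

%***************************************************
\section{Preliminaries}
%***************************************************

Let $\M$ be an oriented vector space of dimension $n\geq3$ with a scalar product $\eta$ of signature $(-,+,\ldots,+)$. We identify $\M$ with its dual and denote contractions by a dot. The letters $\lambda,\lambda',\lambda''$ always stand for \emph{antisymmetric} elements of $\M\ot\M$, and
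\[
r:=n(n-1)/2 .
\]

A cotetrad $(\bt^A)$ on a spacetime (we keep this name for all $n$) defines a volume form $\vol=\bt^0\we\ldots\we\bt^{n-1}$ and a torsion $T$ with values in $\TT:=\M\ot\Lambda^2\M$, where $d\bt^A=\frac12T^A{}_{BC}\bt^B\we\bt^C$. We consider actions
\begin{equation}
\int \ell(T)\,\vol,
\label{action}
\end{equation}
where $\ell$ is a smooth function on a connected open set $U\subset\TT$. TEGR is given by
\[
\ell_0=-\tfrac18T_{ABC}T^{ABC}-\tfrac14T_{ABC}T^{BAC}+\tfrac12T^A{}_{AC}T_B{}^{BC}.
\]
The form $\ell_0\vol$ differs from the Einstein--Hilbert form $\frac12R\vol$ by an exact form.

For $k\in\M$ and $h\in\M\ot\M$ let $(k\we h)_{ABC}:=k_Bh_{AC}-k_Ch_{AB}$. The tensors $k\we\lambda$ span $\TT$, since every torsion comes from a contorsion. The \emph{symbol} of a symmetric bilinear form $Q$ on $\TT$ is
\[
\sigma[Q](k)(h,h'):=Q(k\we h,k\we h').
\]
It is quadratic in $k$ and vanishes for $h=a\ot k$. We write $\sigma_T:=\sigma[\ell''(T)]$ and $\sigma^0:=\sigma[\ell_0'']$. Substitution gives
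\begin{equation}
\sigma^0(k)(h,h)=-(k\cdot k)\big(s\cdot s-(\tr s)^2\big)+2\,(sk)\cdot(sk)-2\,s(k,k)\tr s,
\label{FP}
\end{equation}
where $s$ is the symmetric part of $h$. For timelike $k$ let $W_k$ be the $r$-dimensional space of symmetric $s$ with $sk=0$. It is complementary to the span of all $\lambda$ and $a\ot k$, and \eqref{FP} is nondegenerate on it. Thus $\rank\sigma^0(k)=r$.

As in \cite{oko-1}, a point of the phase space consists of one-forms $\theta^A$ on an $(n-1)$-manifold $\Sigma$, such that $q_{ij}=\theta_i\cdot\theta_j$ is Riemannian, and of conjugate momenta. We write the momenta as vector densities $p^i_A$. Let $\xi(\theta)\in\M$ be defined by $\xi\cdot\xi=-1$, $\xi\cdot\theta_i=0$ and the orientation. Its derivative in a direction $w$ is
\begin{equation}
\xi'(w)=-q^{ij}(\xi\cdot w_i)\,\theta_j .
\label{xi'}
\end{equation}
The lapse and the shift are defined by $\partial_t\lr\bt=N\xi+N^i\theta_i$. The torsion is determined by
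\[
\tau_{ij}:=T(\theta_i,\theta_j)=(d\theta)_{ij},\qquad
v_i:=T(\xi,\theta_i)=\tfrac1N\big(\dot\theta_i-\partial_i(N\xi+N^j\theta_j)-N^j\tau_{ji}\big).
\]
The Lagrangian density is $NL$, where $L(\theta,\tau,v):=\sqrt{\det q}\;\ell(T)$. Subscripts on $L$ will denote partial derivatives, and arguments in parentheses the directions in which they are taken.

The Legendre map is $p=L_v$. Up to the factor $\sqrt{\det q}$, the Hessian $L_{vv}$ is the form induced by $\sigma_T(\xi)$ on tensors $h$ modulo $a\ot\xi$. We call $(T,\xi)$ \emph{regular} if $\rank\sigma_{T'}(k)$ is constant for $(T',k)$ near $(T,\xi)$. Regular pairs form an open dense set.

Near a regular pair the image of the Legendre map is a submanifold $\PP$ of the space of values $(\theta,\tau,p)$. Its codimension, the number of primary constraints, is $n(n-1)-\rank\sigma_T(\xi)$. Choose a smooth $\bar v(\theta,\tau,p)$ which solves $p=L_v$ on $\PP$, and a smooth basis $u_\alpha(\theta,\tau,p)$ of the kernel of $L_{vv}$ at $v=\bar v$. In the constraints and their brackets, $L$ and its derivatives are evaluated at $\bar v$. With $\Delta:=p-L_v$ the constraints read
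\begin{align}
C(f)&:=\int_\Sigma f^\alpha\,u_\alpha\cdot\Delta,\label{C}\\
S(M)&:=\int_\Sigma M\,(p\cdot\bar v-L-\xi\cdot\dv p),\label{S}\\
V(\vec M)&:=\int_\Sigma p\cdot(\vec M\lr\tau)-(\vec M\lr\theta)\cdot\dv p
=\int_\Sigma p\cdot\LL_{\vec M}\theta,\label{V}
\end{align}
and the Hamiltonian is $S(N)+V(\vec N)+C(f)$.

On $\PP$ we have $\partial(u_\alpha\cdot\Delta)/\partial p=u_\alpha$. Hence the functions $u_\alpha\cdot\Delta$ define $\PP$ and can serve as some of the momentum coordinates. Therefore a local expression which vanishes for all fields with values in $\PP$ is a combination of these functions and their derivatives. This applies in particular to $\Delta$. Another choice of $\bar v$ and $u_\alpha$ only recombines the constraints. For $n=4$ and $\ell=\ell_0$ they are a recombination of those of \cite{oko-2}, with $C$ comprising the boost and rotation constraints.

All considerations are local, and smearing fields have compact support in the region where the above objects are defined. We call the algebra \emph{closed} if each bracket of the constraints \eqref{C}--\eqref{V} is a sum of these constraints smeared with smooth local expressions, bilinear in the original smearing fields and their derivatives. The sign $\simeq$ means equality up to \emph{primary} constraints smeared in this way.

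%***************************************************
\section{Derivation of the constraint algebra}
%***************************************************

\begin{thr}\label{T1}
Near every regular pair of any action \eqref{action},
\begin{gather}
\{S(M),S(M')\}\simeq V(\vec m),\qquad m:=MdM'-M'dM,\label{SS}\\
\{C(f),S(M)\}\simeq\int_\Sigma Mf^\alpha\chi_\alpha,\qquad
\{C(f),C(g)\}\simeq\int_\Sigma f^\alpha g^\beta\omega_{\alpha\beta},\label{CS}\\
\begin{gathered}
\{V(\vec M),V(\vec M')\}=V([\vec M,\vec M']),\\
\{V(\vec M),S(M)\}\simeq S(\LL_{\vec M}M),\qquad\{V(\vec M),C(f)\}\simeq0.
\end{gathered}\label{VV}
\end{gather}
Here $\vec m=q^{ij}m_i\partial_j$. The densities $\chi_\alpha$ and $\omega_{\alpha\beta}$ are given by \eqref{chi} and \eqref{omega} and do not depend on the smearing fields.
\end{thr}

\subsection{Preliminaries}

\subsubsection{Poisson bracket}

If $\delta_\theta F[w]$ denotes the derivative of a functional $F$ in the direction $\delta\theta=w$, then
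\[
\{F,G\}=\delta_\theta F[\delta G/\delta p]-\delta_\theta G[\delta F/\delta p].
\]
Let $z_F:=M\bar v$ for $F=S(M)$ and $z_F:=f^\alpha u_\alpha$ for $F=C(f)$. Let $F_0$ be obtained from $F$ by freezing the fields $\bar v$ and $u_\alpha$ at the phase space point under consideration. Since $L_{vv}(u_\alpha,\cdot)=0$, we have $\delta F=\delta F_0+\int\Delta\cdot\delta z_F$. Consequently
\begin{equation}
\{F,G\}=\{F_0,G_0\}+\int_\Sigma\Delta\cdot\big(\{z_F,G\}-\{z_G,F_0\}\big)\simeq\{F_0,G_0\}.
\label{frozen}
\end{equation}
With $u:=f^\alpha u_\alpha$ the derivatives of the frozen functionals are
\begin{align*}
\frac{\delta S_0}{\delta p}&=M\bar v+d(M\xi),&
\delta_\theta S_0[w]&=-\int_\Sigma M\big(L_\theta(w)+L_\tau(dw)+\xi'(w)\cdot\dv p\big),\\
\frac{\delta C_0}{\delta p}&=u,&
\delta_\theta C_0[w]&=-\int_\Sigma\big(L_{v\theta}(u,w)+L_{v\tau}(u,dw)\big).
\end{align*}

\subsubsection{Auxiliary formulae}

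For a one-form $\kappa$ on $\Sigma$ and $u,u'$ in the kernel of $L_{vv}$,
\begin{gather}
L_\theta(\xi\kappa)+L_\tau(\kappa\we v)+L_v(\vec\kappa\lr\tau)=0,\label{tilt}\\
L_{v\theta}(u,\xi\kappa)+L_{v\tau}(u,\kappa\we v)+L_\tau(\kappa\we u)=0,\label{tilt1}\\
L_{v\tau}(u,\kappa\we u')+L_{v\tau}(u',\kappa\we u)=0.\label{tilt2}
\end{gather}

\begin{proof}[Proof of \eqref{tilt} and \eqref{tilt1}]
Keep $T$ fixed and put $\delta\theta_i=\kappa_i\xi$. Then $\delta q=0$ and $\delta\xi=\vec\kappa\lr\theta$, so $\delta\tau=\kappa\we v$ and $\delta v=\vec\kappa\lr\tau$. The value of $L$ does not change, which is \eqref{tilt}. Differentiation with respect to $v$ along $u$ gives \eqref{tilt1}.
\end{proof}

\begin{proof}[Proof of \eqref{tilt2}]
We argue as in \cite{hu}. Put $k(\veps)=-\xi+\veps\,\vec\kappa\lr\theta$, and define $h$ by $h\theta_i=u_i$, $h\xi=0$, and $h'$ likewise. The left side of \eqref{tilt2} is $\sqrt{\det q}$ times the derivative of $\sigma_T(k(\veps))(h,h')$ at $\veps=0$. By regularity $h$ extends to a smooth family $h(\veps)$ in the kernel of $\sigma_T(k(\veps))$. Differentiating $\sigma_T(k(\veps))(h(\veps),h')=0$ and using that $h'$ lies in the kernel at $\veps=0$, we see that this derivative vanishes.
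\end{proof}

\subsection{Poisson bracket of $S(M)$ and $S(M')$}

The terms proportional to $MM'$ cancel in the bracket of the frozen functionals. The remaining ones read
\[
-\int_\Sigma\big(L_\theta(\xi m)+L_\tau(m\we\bar v)+\xi'(\xi m)\cdot\dv p\big)
=\int_\Sigma L_v(\vec m\lr\tau)-(\vec m\lr\theta)\cdot\dv p ,
\]
where we used \eqref{tilt} and \eqref{xi'}. The right side is $V(\vec m)-\int\Delta\cdot(\vec m\lr\tau)$, which proves \eqref{SS}.

\subsection{Poisson bracket of $C(f)$ and $S(M)$}

By \eqref{frozen},
\begin{multline}
\{C(f),S(M)\}\simeq\int_\Sigma M\big(L_\theta(u)+L_\tau(du)+\xi'(u)\cdot\dv p\big)\\
-L_{v\theta}\big(u,M\bar v+d(M\xi)\big)-L_{v\tau}\big(u,d(M\bar v)\big).
\label{CS0}
\end{multline}
Let $j^i_\alpha:=L_\tau(dx^i\we u_\alpha)$. The term containing $df^\alpha$ is $Mj^i_\alpha\partial_if^\alpha$. By \eqref{tilt1} the terms containing $dM$ sum to $f^\alpha j^i_\alpha\partial_iM$. An integration by parts gives the first formula in \eqref{CS}, with
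\begin{multline}
\chi_\alpha=L_\theta(u_\alpha)+L_\tau(du_\alpha)-\partial_ij^i_\alpha+\xi'(u_\alpha)\cdot\dv p\\
-L_{v\theta}(u_\alpha,\bar v+d\xi)-L_{v\tau}(u_\alpha,d\bar v).
\label{chi}
\end{multline}

We will need a spacetime description of $\chi$. Given fields with values in $\PP$, take a cotetrad with $N=1$, $\vec N=0$ and $\dot\theta=\bar v+d\xi$ on $\Sigma$. The variation of the action at fixed lapse and shift is
\[
\int dt\int_\Sigma L_\theta(\delta\theta)+L_\tau(d\delta\theta)+\xi'(\delta\theta)\cdot\dv p-\dot p\cdot\delta\theta,\qquad p=L_v .
\]
For $u$ in the kernel, $\dot p\cdot u=L_{v\theta}(u,\dot\theta)+L_{v\tau}(u,d\dot\theta)$. Comparison with \eqref{CS0}, for $M=1$ on the support of $f$, gives the following statement.
\begin{quote}
$(*)$\quad On $\PP$, $\chi_\alpha$ is the Euler--Lagrange expression of \eqref{action} contracted with the variation $\delta\theta=u_\alpha$, $\delta(\partial_t\lr\bt)=\xi'(u_\alpha)$.
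\end{quote}

\subsection{Poisson bracket of $C(f)$ and $C(g)$}

With $u':=g^\beta u_\beta$,
\[
\{C(f),C(g)\}\simeq\int_\Sigma L_{v\theta}(u',u)+L_{v\tau}(u',du)-(u\leftrightarrow u').
\]
By \eqref{tilt2} the coefficients $j^i_{\alpha\beta}:=L_{v\tau}(u_\alpha,dx^i\we u_\beta)$ are antisymmetric in $\alpha,\beta$. The terms with derivatives of the smearing fields therefore sum to $-j^i_{\alpha\beta}\partial_i(f^\alpha g^\beta)$. This gives the second formula in \eqref{CS}, with
\begin{equation}
\omega_{\alpha\beta}=\big[L_{v\theta}(u_\beta,u_\alpha)+L_{v\tau}(u_\beta,du_\alpha)-(\alpha\leftrightarrow\beta)\big]+\partial_ij^i_{\alpha\beta}.
\label{omega}
\end{equation}

\subsection{Poisson brackets of $V(\vec M)$}

The constraint $V(\vec M)$ generates the Lie derivative of $\theta$ and $p$. The surface $\PP$ is invariant under infinitesimal changes of the spatial basis. The restriction of $p\cdot\bar v-L$ to $\PP$ does not depend on the choice of $\bar v$ and is a scalar density. These facts give \eqref{VV} and complete the proof of Theorem \ref{T1}.

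%***************************************************
\section{Closure of the constraint algebra}
%***************************************************

An \emph{exterior polynomial} is a linear combination, with constant coefficients, of wedge products of the forms $\bt^A$ and $d\bt^A$. We call it \emph{exact} if it is the differential of another one.

\begin{thr}\label{T2}
Let $n\geq4$ and suppose that $\sigma_{T_0}=\sigma^0$ for some $T_0\in U$.
\begin{enumerate}
\item[(a)] The inequality $\rank\sigma_T(k)\leq r$ holds for all $T\in U$ and all timelike $k$ if and only if $\ell\vol=\ell_0\vol+P$ for an exterior polynomial $P$. In this case every pair $(T,\xi)$ is regular and there are exactly $r$ primary constraints.
\item[(b)] The constraint algebra of such a theory is closed if and only if $P+\Lambda\vol$ is exact for some constant $\Lambda$.
\end{enumerate}
\end{thr}

The assumption holds, with $T_0=0$, whenever $\ell=\mathrm{const}+\ell_0+O(T^3)$.

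\begin{cor}
Let $\ell$ be as in Theorem \ref{T2} and invariant under constant proper orthochronous Lorentz transformations. If $n\not\equiv3\pmod4$, in particular if $n=4$, then the rank inequality alone implies $\ell\vol=(\ell_0-\Lambda)\vol$ up to an exact form.
\end{cor}

\begin{thr}\label{T3}
Let $n\geq4$ and let $\ell=\ell_0+O(T^3)$ be real analytic on a connected neighborhood of $T=0$. Suppose that $(\ell-\ell_0)\vol$ is not an exact exterior polynomial. Then the field equations linearized about $\bt^A=dx^A$ have a solution, of degree at most two in $x$, which is not tangent to a smooth curve of solutions on any neighborhood of $x=0$.
\end{thr}

The proof of (a) has three steps. The rank inequality forces $\sigma_T-\sigma^0$ to lie close to a certain linear space of symbols. No nonconstant symbol of a Hessian can stay in that space. An estimate of Korn type then shows that it cannot stay close to the space either.

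\subsection{Auxiliary lemmas}

Let $\Sy$ be the finite-dimensional space of all symbols, with a Euclidean norm. Let $\KK\subset\Sy$ consist of those $\rho$ for which
\begin{align}
\rho(k)(\lambda,\lambda')&=0&&\text{for all }k,\lambda,\lambda',\label{K1}\\
\rho(k)(\lambda,a\ot b)&=0&&\text{for all $\lambda$, if }k\cdot k=k\cdot a=k\cdot b=a\cdot b=0.\label{K2}
\end{align}
Let $\Pi$ be the orthogonal projection onto $\KK^\perp$.

For an exterior polynomial $P$ of form degree $n$, treat $\bt^A$ and $d\bt^A$ as independent variables. Let $\partial_A$ be the left derivative with respect to $\bt^A$, and let $P_A$ and $P_{AB}$ be the first and second derivatives with respect to $d\bt$. Then $\delta P=\delta\bt^A\we E_A+d(\delta\bt^A\we P_A)$, where
\begin{equation}
E_A:=\partial_AP+dP_A.
\label{E}
\end{equation}
We also need the symmetric matrix of $(n-3)$-forms
\[
\Omega_{AB}:=\frac{\partial E_A}{\partial(d\bt^B)}=\partial_AP_B+\partial_BP_A+dP_{AB}.
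\]
In wedge products a vector $k$ stands for $k_A\bt^A$, and $(\lambda\bt)^A=\lambda^A{}_B\bt^B$.

\begin{lm}\label{L1}
For every $\veps>0$ there is $\delta>0$ with the following property. If $\rho\in\Sy$, $|\rho|<\delta$ and $\rank(\sigma^0+\rho)(k)\leq r$ for all timelike $k$, then $|\Pi\rho|\leq\veps|\rho|$.
\end{lm}

\begin{lm}\label{L2}
Let $n\geq4$ and let $\Psi$ be a symmetric trilinear form on $\TT$. If $\sigma[\Psi(X,\cdot,\cdot)]\in\KK$ for all $X\in\TT$, then all these symbols vanish.
\end{lm}

\begin{lm}\label{L3}
A smooth function $\varphi$ on $U$ satisfies $\sigma[\varphi''(T)]=0$ for all $T\in U$ if and only if $\varphi\vol$ is an exterior polynomial.
\end{lm}

\begin{lm}\label{L4}
If $k\we(\lambda\bt)^A\we(\lambda'\bt)^B\we\Omega_{AB}=0$ for all $k,\lambda,\lambda'$ and $T$, then $P+\Lambda\vol$ is exact for some constant $\Lambda$.
\end{lm}

Lemma \ref{L3} is known in the calculus of variations \cite{bds,silhavy}. We include its short proof.

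\begin{proof}[Proof of Lemma \ref{L1}]
Let $t_j\rho_j$ satisfy the rank inequality, where $t_j>0$, $t_j\to0$, $|\rho_j|=1$ and $\rho_j\to\rho$. By compactness of the unit sphere it suffices to show that $\rho\in\KK$.

Fix $\lambda$ and a timelike $k$. For large $j$ the restriction $H_j$ of $(\sigma^0+t_j\rho_j)(k)$ to $W_k$ is nondegenerate. The restriction to the $(r+1)$-dimensional space $W_k\oplus\mathbb{R}\lambda$ is degenerate, so its Schur complement vanishes. Since $\sigma^0(k)(\lambda,\cdot)=0$, this means that
\begin{equation}
t_j^{-1}\rho_j(k)(\lambda,\lambda)=H_j^{-1}(\beta_j,\beta_j),\qquad\beta_j:=\rho_j(k)(\lambda,\cdot)|_{W_k}.
\label{schur}
\end{equation}
The right side converges. Hence $\rho(k)(\lambda,\lambda)=0$ for timelike $k$, and so for all $k$. This is \eqref{K1}.

Write $\rho(k)(\lambda,h)=\beta\cdot h$, where the tensor $\beta$ is quadratic in $k$. It is symmetric by \eqref{K1}, and $\beta k=0$ because symbols vanish on $a\ot k$. Inverting \eqref{FP} on $W_k$ we find that the limit of \eqref{schur} is
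\[
-\frac1{k\cdot k}\Big(\beta\cdot\beta-\frac{(\tr\beta)^2}{n-2}\Big).
\]
The left sides of \eqref{schur} are quadratic forms in $k$ which converge pointwise on an open set. Their limit is therefore a quadratic form. Thus the polynomial in parentheses is divisible by $k\cdot k$.

Now let $k\neq0$ be null. Since $\beta k=0$, the tensor $\beta$ induces a symmetric form $\bar\beta$ on $k^\perp/\mathbb{R}k$, and $\beta\cdot\beta=\bar\beta\cdot\bar\beta$, $\tr\beta=\tr\bar\beta$. This quotient is \emph{Euclidean} and of dimension $n-2$. The expression in parentheses is therefore the squared norm of the traceless part of $\bar\beta$. As it vanishes, $\bar\beta$ is a multiple of the scalar product, which is \eqref{K2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Put
\[
\Phi(\lambda,\lambda',\lambda'';k,k',k''):=\Psi(k\we\lambda,k'\we\lambda',k''\we\lambda'').
\]
By \eqref{K1}, $\Phi$ is alternating in the three vectors. Since $\Psi$ is symmetric, $\Phi$ is also alternating in $\lambda,\lambda',\lambda''$. Let $[k,a]:=k\ot a-a\ot k$. The definition of $\we$ gives $k\we(a\ot a)=a\we[k,a]$. For fixed $\lambda,\lambda'$ we thus have
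\begin{equation}
F_z(k,a):=\Psi\big(z\we\lambda',k\we\lambda,k\we(a\ot a)\big)=\Phi(\lambda',\lambda,[k,a];z,k,a).
\label{F}
\end{equation}
We first show that $F_z=0$.

\emph{Step 1.} By \eqref{F}, $F_z$ is a quadratic form in $[k,a]$. Hence $F_z(k,a)=\mathcal R(k,a,k,a)$ for a unique algebraic curvature tensor $\mathcal R$. By \eqref{K1} and \eqref{K2}, $\mathcal R(k,a,k,b)=0$ whenever $k\cdot k=k\cdot a=k\cdot b=a\cdot b=0$.

Curvature tensors with this property form an $O(\eta)$-invariant subspace, which contains all Kulkarni--Nomizu products with $\eta$. The subspace is proper: the tensor with $\mathcal R(k,a,k,a)=(k^0a^3-k^3a^0)^2$ violates the condition for $k=(1,1,0,0,\ldots)$, $a=(0,0,1,1,\ldots)$, $b=(0,0,-1,1,\ldots)$, the omitted components being zero. For $n\geq4$ the Weyl tensors form an irreducible $O(\eta)$-module \cite[Ch.~1G]{besse}. Hence the subspace consists of the Kulkarni--Nomizu products alone, and
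\begin{equation}
F_z(k,a)=(k\cdot k)\gamma_z(a,a)-2(k\cdot a)\gamma_z(k,a)+(a\cdot a)\gamma_z(k,k)
\label{KN}
\end{equation}
for a unique symmetric form $\gamma_z$, linear in $z$.

\emph{Step 2.} Define $y\in\M$ by $\tr\gamma_z=\frac{n-2}{2}\,y\cdot z$ and write
\[
\gamma_z(a,a)=\tfrac12(y\cdot z)(a\cdot a)-(y\cdot a)(z\cdot a)+\gamma'_z(a,a).
\]
Then $\gamma'_z$ is traceless. The first two terms contribute to \eqref{KN} the determinant
\begin{equation}
\det\begin{pmatrix}y\cdot z&y\cdot k&y\cdot a\\k\cdot z&k\cdot k&k\cdot a\\a\cdot z&a\cdot k&a\cdot a\end{pmatrix}.
\label{gram}
\end{equation}
Both \eqref{F} and \eqref{gram} vanish for $z=k$. Therefore
\[
(k\cdot k)\gamma'_k(a,a)-2(k\cdot a)\gamma'_k(k,a)+(a\cdot a)\gamma'_k(k,k)=0.
\]
The trace in $a$ gives $\gamma'_k(k,k)=0$. It follows that $\gamma'_k(a,a)=0$ for non-null $k$ orthogonal to $a$. For non-null $a$, the linear function $z\mapsto\gamma'_z(a,a)$ thus vanishes on an orthogonal basis containing $a$. Hence $\gamma'=0$, and $F_z$ equals \eqref{gram}.

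\emph{Step 3.} The vector $y=y(\lambda',\lambda)$ is bilinear and antisymmetric in its arguments. For $\lambda=[k,a]$ the right side of \eqref{F} is zero, so \eqref{gram} vanishes for every $z$. If $k,a$ span a nondegenerate plane, then $y(\lambda',[k,a])$ must lie in that plane. By antisymmetry $y([k',a'],[k,a])$ lies in the intersection of two planes. For $n\geq4$ two generic planes meet only at zero. By continuity and bilinearity $y=0$, and so $F_z=0$.

\emph{Step 4.} The tensors $z\we\lambda'$ span $\TT$, and the tensors $a\ot a$ and $\lambda''$ span $\M\ot\M$. We have therefore shown that $\Psi(X,k\we\lambda,k\we h)=0$ for all $X,k,\lambda,h$. Consider $\Psi(k_1\we\lambda,k_2\we h,k_3\we h')$. It vanishes for $k_1=k_2$ and for $k_1=k_3$. The corresponding transpositions generate all permutations, so it is alternating in $k_1,k_2,k_3$ and vanishes also for $k_2=k_3$. Since the tensors $k_1\we\lambda$ span $\TT$, the lemma follows.
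\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
An exterior polynomial is affine along each direction $k\we h$, because $k\we k=0$. Conversely, suppose the symbol vanishes, and evaluate the $m$-th derivative of $\varphi$ on the tensors $k_j\we(a_j\ot b_j)$, $j=1,\ldots,m$. The result is antisymmetric in each pair $k_j,b_j$ and vanishes if $k_i=k_j$ for some $i\neq j$. It is thus alternating in all $2m$ vectors $k_j,b_j$, and consequently symmetric in the $a_j$. It vanishes for $2m>n$, so $\varphi$ is a polynomial on the connected set $U$. By these symmetries its term of degree $m$, multiplied by $\vol$, is
\begin{equation}
P^{(m)}=c_{A_1\ldots A_mB_1\ldots B_{n-2m}}\,d\bt^{A_1}\we\ldots\we d\bt^{A_m}\we\bt^{B_1}\we\ldots\we\bt^{B_{n-2m}}
\label{Pm}
\end{equation}
for a unique tensor $c$, symmetric in the $A$'s and antisymmetric in the $B$'s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
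Define $Y$ by $Y(a,a';b,c,k)\vol=a^Aa'^B\,b\we c\we k\we\Omega_{AB}$. It is symmetric in the first two arguments and alternating in the last three. For $\lambda=[a,b]$ and $\lambda'=[a,c]$ the assumption reads
\begin{equation}
Y(a,a;b,c,k)-Y(a,c;b,a,k)-Y(a,b;a,c,k)=0.
\label{Y}
\end{equation}
Setting $k=a$ gives $Y(a,a;b,c,a)=0$. Polarization in $a$ then gives $Y(a,k;b,c,a)=-\frac12Y(a,a;b,c,k)$. Apply this identity to the last two terms of \eqref{Y}. The equation becomes $2Y(a,a;b,c,k)=0$, so $\Omega_{AB}=0$.

Hence $E_A$ does not depend on $T$. The contribution $E_A^{(m)}$ of \eqref{Pm} to $E_A$ is homogeneous of degree $m$ in $T$, so it vanishes for $m\geq1$. Euler's identity and \eqref{E} give
\[
\bt^A\we E^{(m)}_A=(n-m)P^{(m)}-d\big(\bt^A\we P^{(m)}_A\big).
\]
Thus $P^{(m)}$ is exact for $m\geq1$, while $P^{(0)}$ is a multiple of $\vol$.
\end{proof}

\subsection{Theories with all the primary constraints}

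\begin{proof}[Proof of Theorem \ref{T2}(a)]
If $\ell\vol=\ell_0\vol+P$, then $\sigma_T=\sigma^0$ by Lemma \ref{L3}, and the rank is $r$. Conversely, assume the rank inequality and put $D(T):=\sigma_T-\sigma^0$. By Lemma \ref{L3} it suffices to prove $D=0$. The zero set of $D$ is closed and contains $T_0$. We show that it is open.

The first derivatives of $D$ are the symbols of $\ell'''(T)(X,\cdot,\cdot)$. By Lemma \ref{L2}, the linear map assigning these symbols to a symmetric trilinear form has the same kernel as its composition with $\Pi$. It therefore factors through that composition. In linear coordinates on $\TT$ this means that there are constant linear maps $A^\nu_\mu$ such that
\begin{equation}
\partial_\mu D=\sum_\nu A^\nu_\mu\,\partial_\nu(\Pi D).
\label{korn}
\end{equation}

Let $D(T_1)=0$. Denote by $\|\cdot\|_R$ the root mean square over the ball of radius $R$ about $T_1$, and by $\bar D$ the mean of $D$ over this ball. Every square integrable function $\phi$ of mean zero on a ball is the divergence of a vector field $Z\in H^1_0$ with $\|\nabla Z\|\leq c_0\|\phi\|$ \cite{bog}. By scaling, $c_0$ does not depend on the radius. Take for $\phi$ a component of $D-\bar D$ and test \eqref{korn} with $Z$. After integration by parts we get
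\[
\|D-\bar D\|_R\leq c\,\|\Pi D\|_R,
\]
with $c$ independent of $R$.

Choose $\veps>0$ with $c\veps(1+2^{\dim\TT/2})\leq\frac14$. By Lemma \ref{L1} there is $R_0$ such that $\|\Pi D\|_R\leq\veps\|D\|_R$ for all $R\leq R_0$. For these radii
\begin{align*}
\|D\|_{R/2}&\geq|\bar D|-\|D-\bar D\|_{R/2}\\
&\geq\|D\|_R-(1+2^{\dim\TT/2})\|D-\bar D\|_R\geq\tfrac34\|D\|_R .
\end{align*}
Hence $\|D\|_{R_0}\leq(4/3)^j\|D\|_{2^{-j}R_0}$ for every $j$. The last norm is $O(2^{-j})$, because $D$ is smooth and $D(T_1)=0$. Letting $j\to\infty$ we conclude that $D$ vanishes near $T_1$.
\end{proof}

\subsection{Poisson brackets of the primary constraints}

Let $\ell\vol=\ell_0\vol+P$. As $\ell$ is a polynomial, we may evaluate it on all of $\TT$. By \eqref{FP} the kernel of $L_{vv}$ consists of the one-forms $u=\lambda\theta$, so we write the primary constraints as $C(\lambda)$.

Since $\xi'(\lambda\theta)=\lambda\xi$, the variation in $(*)$ is $\delta\bt=\lambda\bt$. The Einstein tensor is symmetric, so $\ell_0$ does not contribute to $\chi$. Therefore
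\begin{equation}
\{C(\lambda),S(M)\}\simeq\int_\Sigma M\,\partial_t\lr\big((\lambda\bt)^A\we E_A\big),
\label{CS-P}
\end{equation}
where one substitutes $\xi dt+\theta$ for $\bt$ and $dt\we\bar v+\tau$ for $d\bt$.

Now replace $\bar v$ by $\bar v+\lambda'\theta$ with constant $\lambda'$. This leaves $L_v$ and $C$ unchanged and adds $C(M\lambda')$ to $S(M)$. It adds $dt\we(\lambda'\theta)^B\we\Omega_{AB}$ to $E_A$. The resulting change in \eqref{CS-P} determines $\omega$. By Theorem \ref{T1} we obtain, for arbitrary smearing fields,
\begin{equation}
\{C(\lambda),C(\lambda')\}\simeq-\int_\Sigma(\lambda\theta)^A\we(\lambda'\theta)^B\we\Omega_{AB}.
\label{CC-P}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
If $P+\Lambda\vol$ is exact, then $(\lambda\bt)^A\we E_A=0$ identically. The right sides of \eqref{CS-P} and \eqref{CC-P} vanish, and the algebra is closed by Theorem \ref{T1}.

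For the converse we must exclude that \eqref{CC-P} vanishes merely as a consequence of the scalar and vector constraints. Take any $T\in U$, any unit timelike $\xi$ and an oriented basis of $\xi^\perp$. They determine values $\theta(0),\tau(0),v(0)$. We construct a local solution of all the constraints with these values at $x=0$. Put
\[
\theta_i=\psi\,\big(\theta_i(0)+\tfrac12x^j\tau_{ji}(0)\big),\qquad
v_i=v_i(0)+s_{ij}q^{jl}\theta_l,\qquad p=L_v(\theta,\tau,v),
\]
with an unknown function $\psi$ and an unknown symmetric tensor $s$. The primary constraints hold. We trade $s$ for the extrinsic curvature $K_{ij}=\theta_{(i}\cdot(v_{j)}+\partial_{j)}\xi)$, or equivalently for $\pi^{ij}=K^{ij}-q^{ij}\tr K$.

The constraints $S$ and $V$ are the field equations of the lapse and the shift. By the Gauss--Codazzi relations they read
\[
R(q)+(\tr K)^2-K_{ij}K^{ij}=\mu,\qquad\nabla_j\pi^{ij}=\mu^i.
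\]
Here $\mu$ and $\mu^i$ come from the pullback of $E_A$ to $\Sigma$, and so are analytic functions of $\theta$ and $\tau$ only. Keep $\pi^{ij}$ constant for $i,j>1$. The equations can then be solved for $\partial_1^2\psi$ and $\partial_1\pi^{i1}$. On $x^1=0$ prescribe $\psi=1$, $\partial_1\psi=0$ and constant $\pi^{i1}$, with all constants chosen so that $s(0)=0$. The Cauchy--Kovalevskaya theorem gives the required solution.

If the algebra is closed, \eqref{CC-P} vanishes on this solution for all smearing fields supported near $x=0$. Its integrand then vanishes at $x=0$. This is the assumption of Lemma \ref{L4} for $T\in U$ and timelike $k$. The assumption is polynomial in $T$ and $k$, so it holds identically, and the lemma completes the proof.
\end{proof}

The theories in (a) form a larger class than those in (b). For $n=4$ take $P=\bt^0\we\bt_A\we d\bt^A$. Then $\Omega_{AB}=\delta^0_A\bt_B+\delta^0_B\bt_A-2\eta_{AB}\bt^0$. Where $\theta^0=0$, the integrand of \eqref{CC-P} is a nondegenerate pairing of boosts with rotations. Near such points all six primary constraints are of the second class.

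\begin{proof}[Proof of the Corollary]
The tensor $c$ in \eqref{Pm} is Lorentz invariant and has $n-m$ indices. For $m\geq1$ this is fewer than $n$, so by the first fundamental theorem of invariant theory $c$ is built from $\eta$ alone. Since $\bt_A\we\bt^A=0$, the form $P^{(m)}$ is a polynomial in the three-form $\zeta=\bt_A\we d\bt^A$ and in $d\zeta$. Powers of $d\zeta$ are exact. The only other nonzero monomials, $\zeta\we(d\zeta)^j$, have degree $4j+3$.
\end{proof}

\subsection{Linearized solutions}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that every linearized solution of degree at most two is tangent to a curve of solutions near $x=0$. Let $\varphi_m$ be the Taylor term of degree $m$ of $\ell-\ell_0$. We prove by induction on $m\geq3$ that $\varphi_j\vol$ is an exterior polynomial for $j<m$ and is exact for $j<m-1$. For $m=3$ these terms are zero.

Let $X\in\TT$ and $s\in\mathbb{R}$. Let either $h=\lambda'$ with $k$ arbitrary, or $h=a\ot b$ with $k,a,b$ as in \eqref{K2}. In both cases $\sigma^0(k)(h,\cdot)=0$ by \eqref{FP}. By assumption there is thus a curve of solutions
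\[
\bt^A=dx^A+\tfrac\veps2\big(X^A{}_{BC}\,x^B+s\,(k\cdot x)^2h^A{}_C\big)dx^C+O(\veps^2).
\]
Its torsion is $\veps\big(X+s(k\cdot x)\,k\we h\big)+O(\veps^2)$.

Contract the field equations with $\lambda\bt$. Neither $\ell_0$ nor the exact terms contribute. The contribution of $\varphi_j$ is $O(\veps^{j-1})$, and it is $O(\veps^j)$ if $\varphi_j\vol$ is an exterior polynomial. At $x=0$ the coefficient of $\veps^{m-1}$ gives
\[
(\lambda\,dx)^A\we E^{(m-1)}_A(X)-s\,\varphi_m''(X)(k\we\lambda,k\we h)\,d^nx=0,
\]
where $E^{(m-1)}_A$ belongs to $\varphi_{m-1}\vol$. Since $s$ is arbitrary, both terms vanish.

Differentiating the first term with respect to $X$ along $k\we\lambda'$ gives the assumption of Lemma \ref{L4}. So $\varphi_{m-1}\vol$ is exact. The vanishing of the second term means that $\sigma[\varphi_m''(X)]\in\KK$ for all $X$. By Lemma \ref{L2}, applied to $\varphi_m'''(X)$, this symbol does not depend on $X$. It is zero at $X=0$, so $\varphi_m\vol$ is an exterior polynomial by Lemma \ref{L3}. This completes the induction.

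All the forms $\varphi_m\vol$ are therefore exact, and they vanish for $2m>n$. By analyticity $(\ell-\ell_0)\vol$ is an exact exterior polynomial, which is a contradiction.
\end{proof}

\subsection{Three dimensions}

Let $n=3$. Identify $\M$ with the Lorentz algebra by means of a cross product, which in this subsection is denoted by $[\cdot,\cdot]$. For an $\M$-valued one-form $A$ and a constant $\alpha\neq0$ consider the Lagrangian
\[
A_B\we d\bt^B+\tfrac12\bt_B\we[A,A]^B-\tfrac\alpha6A_B\we[A,A]^B .
\]
Up to an exact form, this is Witten's Lagrangian with its Chern--Simons term \cite{witten}, written for the triad $\bt-\alpha A$. The field equation of $A$ is algebraic:
\begin{equation}
d\bt+[A,\bt]-\tfrac\alpha2[A,A]=0 .
\label{A}
\end{equation}
By the implicit function theorem it has an analytic solution near $T=0$, equal to the Levi-Civita connection up to $O(T^2)$. Substitution gives an action \eqref{action}. For the proper sign of the cross product, $\ell=\ell_0+O(T^3)$. The cubic term is a nonzero multiple of the determinant of the Levi-Civita coefficients. Exterior polynomials are affine in $T$ for $n=3$, so $(\ell-\ell_0)\vol$ is not one.

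The momentum is the pullback of $A$ to $\Sigma$, which we also denote by $A$. The pullback of \eqref{A} gives three primary constraints, independent for small $T$. So the rank equals $r=3$ near $(0,\xi)$. As the minors of the symbol are polynomial in $k$, the rank is at most $3$ for small $T$ and all $k$.

On $\PP$ the constraints $S$ and $V$ are the components of $F=dA+\frac12[A,A]$. Thus all the constraints are equivalent to $F=0$ and
\[
G(\lambda):=\int_\Sigma\lambda\cdot\big(d\theta+[A,\theta]+\alpha\,dA\big)=0.
\]
Up to an overall sign, the first two terms of $G(\lambda)$ generate the gauge transformations $\delta_\lambda A=d\lambda+[A,\lambda]$, $\delta_\lambda\theta=[\theta,\lambda]$. The third term commutes with $A$. Integration by parts gives
\[
\delta_{\lambda'}\!\int_\Sigma\lambda\cdot dA-\delta_\lambda\!\int_\Sigma\lambda'\cdot dA=\int_\Sigma[\lambda',\lambda]\cdot dA .
\]
Hence, up to the same sign, $\{G(\lambda),G(\lambda')\}=G([\lambda',\lambda])$ and $\{F,G(\lambda)\}=[F,\lambda]$. The components of $F$ commute with each other. The algebra is closed, so the assumption $n\geq4$ in Theorem \ref{T2} cannot be dropped.

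%***************************************************
\section{Summary}
%***************************************************

For every Lagrangian $\ell(T)\vol$, near every regular pair, the scalar and vector constraints satisfy the hypersurface deformation algebra \eqref{SS}, \eqref{VV} up to primary constraints. The only possible obstructions to closure are the densities \eqref{chi} and \eqref{omega}.

For $n\geq4$, the theories which have the symbol of TEGR at one value of the torsion and keep its $n(n-1)/2$ primary constraints are exactly $\ell_0\vol+P$, with $P$ an exterior polynomial. Their algebra consists of \eqref{VV} and
\begin{align*}
\{S(M),S(M')\}&\simeq V(\vec m),\\
\{C(\lambda),S(M)\}&\simeq\int_\Sigma M\,\partial_t\lr\big((\lambda\bt)^A\we E_A\big),\\
\{C(\lambda),C(\lambda')\}&\simeq-\int_\Sigma(\lambda\theta)^A\we(\lambda'\theta)^B\we\Omega_{AB}.
\end{align*}
It is closed \emph{if and only if} the Lagrangian is $(\ell_0-\Lambda)\vol$ up to an exact form. Every other theory with this weak-field kinetic term either loses a primary constraint on an open set, or has primary constraints which are not all of the first class. We have not counted the degrees of freedom of the theories which lose primary constraints.

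\end{document}
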